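\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\textnormal{\textsc{Sweep}}}
\newcommand{\dep}{\mathrm{depth}}
\newcommand{\site}{\mathrm{site}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}

\title{Asymptotically Optimal Strategy for the Multi-Agent\\ Canadian Traveller Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multi-agent $k$-Canadian Traveller Problem, $p$ travellers start at a vertex $s$ of a known weighted graph, and one of them has to reach a vertex $t$ as early as possible. Up to $k$ edges are blocked. A blocked edge is discovered when a traveller visits one of its endpoints, and the travellers share their discoveries. A single traveller can achieve the competitive ratio $2k+1$ (Westphal, 2008). The problem for teams was introduced by Zhang, Xu and Qin (2013), and optimal strategies are known for graphs that consist of edge-disjoint paths (Shiri and Salman, 2017 and 2019).

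We show that on general graphs the optimal competitive ratio is $\Theta(1+k/\log(p+1))$, for all $k$ and $p$. Our strategy is deterministic, while the lower bound holds for randomized strategies too. We also show that $(2/\varepsilon)^{O(k/\varepsilon)}$ travellers achieve the ratio $1+\varepsilon$, regardless of the size of the graph. Our main tool is an anti-isolation lemma for distances under edge failures.
\end{abstract}

\section{Introduction}
After a storm or an earthquake, the map of a road network is still available, but some roads are closed and nobody knows which. If supplies must reach a destination quickly, it is natural to send several vehicles that report the closed roads to each other. In this paper, we determine how much time such a team can save in the worst case.

\begin{definition}[Multi-agent $k$-Canadian Traveller Problem]
We are given an undirected graph $G$ with positive edge lengths and two vertices $s\ne t$. An unknown set $B$ of at most $k$ edges is blocked, and $G\setminus B$ contains an $s$--$t$ path. A team of $p$ travellers starts at $s$. They move at unit speed along unblocked edges and may wait at vertices. When a traveller visits a vertex, the whole team learns which edges at this vertex are blocked. The cost is the time at which the first traveller reaches $t$.
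\end{definition}

Let $\OPT$ be the distance from $s$ to $t$ in $G\setminus B$. A strategy has \emph{competitive ratio} $\rho$ if its cost is at most $\rho\cdot\OPT$ for every $G$ and $B$. For a randomized strategy, $B$ is fixed in advance and we take the expected cost. We assume $k,p\ge1$ unless stated otherwise.

The problem for one traveller goes back to Papadimitriou and Yannakakis \cite{PY91} and to Bar-Noy and Schieber \cite{BS91}. Westphal \cite{W08} showed that its deterministic competitive ratio is exactly $2k+1$. Zhang, Xu and Qin \cite{ZXQ13} introduced the problem for teams. They proved a deterministic lower bound of $2\lfloor k/p\rfloor+1$ and proposed strategies aimed at urban road networks. Shiri and Salman designed optimal deterministic \cite{SS17} and randomized \cite{SS19} strategies for graphs that consist of edge-disjoint $s$--$t$ paths. They later improved the deterministic lower bound \cite{SS22}.

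On disjoint paths, a team can try the $p$ shortest paths at once. In a general graph, the short paths may overlap so heavily that one blocked edge stops all of them. To our knowledge, no strategy with ratio $o(k)$ on all graphs was known for any team size that depends only on $k$. This leaves the following question: \emph{what is the best competitive ratio of $p$ travellers on general graphs?} Our main result is the following strategy.

\begin{theorem}\label{thm:main}
There is a deterministic strategy for $p$ travellers whose competitive ratio is $O\big(1+\frac{k}{\log(p+1)}\big)$ on every graph. The strategy does not need to know $k$.
\end{theorem}

A short argument on a binary tree shows that this is optimal up to a constant factor.\footnote{We had access only to the abstract of \cite{SS22}, which concerns deterministic strategies. We therefore claim no novelty for the deterministic case of Theorem~\ref{thm:lower} or for the graph used in its proof.}

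\begin{theorem}\label{thm:lower}
No strategy for $p$ travellers, deterministic or randomized, has competitive ratio less than $k/(2+\log p)$.
\end{theorem}

As usual in competitive analysis, computation is not charged. Our strategy makes some of its choices by exhaustive search. This takes polynomial time for each fixed $p$, but we do not claim a running time that is polynomial in $p$.

\subsection{Applications: Large teams and limited communication}
By the two theorems above, a constant ratio is achievable with $2^{O(k)}$ travellers and requires $2^{\Omega(k)}$ travellers. In fact, a team of exponential size arrives almost as early as a traveller who knows $B$.

\begin{theorem}\label{thm:eps}
For every $0<\varepsilon\le1$, there is a deterministic strategy for $(2/\varepsilon)^{O(k/\varepsilon)}$ travellers with competitive ratio $1+\varepsilon$.
\end{theorem}

The papers \cite{ZXQ13,SS17,SS19} also study \emph{limited communication}. Here the team has $q$ travellers. Only $p$ of them, the \emph{senders}, can transmit information, and the others can only receive it. The case $p=0$ is the problem without communication. We show that the receivers improve the ratio by at most a constant factor, unless there are exponentially many of them.

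\begin{theorem}\label{thm:limited}
Let $1\le q\le 2^{k/2}$ and $0\le p\le q$. With $p$ senders among $q$ travellers, the optimal competitive ratio is $\Theta(k/\log(p+2))$, both for deterministic and for randomized strategies.
\end{theorem}

\subsection{Related Work}
For one traveller, ratios that are sublinear in $k$ are known on unit-length outerplanar graphs \cite{BBC24} and on unit-length solid grids \cite{BCM26}. Berg\'e et al.\ \cite{BDG19} studied teams whose cost is the total distance travelled.

The \emph{anti-isolation lemma} (see \cite{PW18}) bounds the size of a set of terminals in which each terminal can be made the only reachable one by deleting $f$ edges. Hoppenworth, Saranurak and Wang \cite{HSW25} proved the bound $2^f$. The lemma is closely related to the fault-tolerant reachability subgraphs of Baswana, Choudhary and Roditty \cite{BCR16}. We need a version for distances. If all the relevant paths have at most $h$ edges, a bound of about $\binom{h+f}{f}$ follows from the two-families theorem of Bollob\'as \cite{B65}. Our paths have bounded length but arbitrarily many edges. We count them by examining the part of each path that it shares with no other. This idea has been used to count replacement paths for a single failure \cite{PP13,GS18,DG22}.

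In collective tree exploration, a team has to visit all the nodes of an unknown tree. Dereniowski et al.\ \cite{DDK15} showed that polynomially many agents can do so in time proportional to the depth. We use their method of releasing agents in waves, together with their telescoping analysis, in Section~\ref{sec:supply}.

\section{Preliminaries}
All logarithms are to base $2$. The length of a walk $P$ is denoted by $|P|$. For a path $P$, we write $P[u,v]$ for its subpath from $u$ to $v$. For an edge set $F$, $d_F(u,v)$ is the distance from $u$ to $v$ in $G\setminus F$, which may be infinite. If $K\subseteq B$ is the set of blocked edges discovered so far, then $d_K(s,t)\le\OPT$.

We will often compare places from which the journey could be continued. Each such place comes with the time that has been spent to get there.

\begin{definition}[Entry]
An \emph{entry} is a pair $y=(v,a)$, where $v$ is a vertex and $a\ge0$ is a number, called the \emph{offset}. The cost of $y$ under an edge set $F$ is $c_F(y)=a+d_F(v,t)$. For a finite family $Y$ of entries, $c_F(Y)=\min_{y\in Y}c_F(y)$, and $c_F(\emptyset)=\infty$.
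\end{definition}

For teams of constant size, we will use the following result.

\begin{lemma}[\cite{W08}]\label{lem:single}
Suppose that a traveller repeatedly follows a shortest $s$--$t$ path avoiding the known blocked edges, and returns to $s$ whenever this path turns out to be blocked. Then it reaches $t$ by time $(2k+1)\OPT$.
\end{lemma}

\section{Overview of our strategy}
Let $f=\Theta(\log p)$. To prove Theorem~\ref{thm:main}, we want a procedure that takes time $O(\OPT)$ and either reaches $t$ or discovers more than $f$ blocked edges.

One may try to fix $2^{O(f)}$ routes in advance so that a short one survives any $f$ failures. This is impossible even for $f=2$. Take two paths $a_1\dots a_n$ and $b_1\dots b_n$ of negligible length, add the edges $a_ib_i$ of length $1$, and let $s=a_1$ and $t=b_n$. If $a_ia_{i+1}$ and $b_{i-1}b_i$ are blocked, then every $s$--$t$ path uses $a_ib_i$, and a short route contains only a few such edges. Thus, the routes have to be chosen on the way.

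We show that at any one moment, only a few options need to be kept open.

\begin{lemma}[Representative entries]\label{lem:rep}
Let $f,h\ge1$ be integers and let $Y$ be a finite family of entries in any graph. There is a subfamily $S\subseteq Y$ of size at most
\[
W(f,h)=4\left\lfloor\big(25+11(h+1)/f\big)^f\right\rfloor^2
\]
such that $c_F(S)\le c_F(Y)+2$ for every edge set $F$ with $|F|\le f$ and $c_F(Y)\le h$.
\end{lemma}

The dependence on $h$ is what makes this lemma useful. The team will advance in $\Theta(f)$ short strides, so that it can afford to repeat one stride for each of $f$ blocked edges. It applies the lemma in every stride, so each application may lose only $O(\OPT/f)$. This corresponds to $h=\Theta(f)$, and for such $h$ we still have $W(f,h)=2^{O(f)}$. We prove Lemma~\ref{lem:rep} in Section~\ref{sec:rep}.

There is a second difficulty. If the team splits into $2^{\Theta(f)}$ parts in each stride, then it needs $2^{\Theta(f^2)}$ travellers. If instead it regroups after each stride, then it may take time $\Theta(f\cdot\OPT)$. We therefore apply Lemma~\ref{lem:rep} again, this time to all the branches that complete a stride at the same moment, and we abandon the branches that are not selected. No branch ever waits for another, and the tree of all attempts has only $2^{O(f)}$ nodes. A tree of this size can be supplied with travellers from $s$ while it grows. This gives the following lemma, which we prove in Section~\ref{sec:sweep}.

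\begin{lemma}\label{lem:sweep}
There is an absolute integer constant $c\ge1$ with the following property. For all integers $f\ge1$ and $r\ge20$ and every $L>0$, there is a deterministic procedure $\SW(L,f,r)$ for $r^{crf}$ travellers, which starts and ends with all of them at $s$ and takes time $6L$. Let $K_0$ and $K_1$ be the sets of blocked edges known to these travellers at its start and at its end. If $|K_1\setminus K_0|\le f$ and $d_{K_1}(s,t)\le L$, then a traveller visits $t$ within time $d_{K_1}(s,t)+18L/r$ of the start.
\end{lemma}

In Section~\ref{sec:ratio}, we derive our upper bounds from this lemma and prove the lower bounds.

\section{Representative entries}\label{sec:rep}
We first describe the only obstruction to a small representative family.

\begin{definition}[Isolated sequence]
A sequence $(y_1,F_1),\dots,(y_n,F_n)$ of entries and edge sets is \emph{$(f,h)$-isolated} if, for every $i$, we have $|F_i|\le f$, $c_{F_i}(y_i)\le h$, and
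\[
c_{F_i}(y_j)>c_{F_i}(y_i)+1\qquad\text{for all } j\ne i.
\]
\end{definition}

\begin{lemma}[Anti-isolation for distances]\label{lem:iso}
For integers $f,h\ge1$, an $(f,h)$-isolated sequence has at most $(25+11h/f)^f$ terms.
\end{lemma}

We prove this lemma in Appendix~\ref{app:iso}. It implies that any large family contains an entry whose removal increases the relevant costs by at most $1$. However, if we remove entries one at a time, these errors may add up. We avoid this by sampling twice, in the spirit of the $\varepsilon$-net theorem \cite{HW87}.

Fix $Y$, $f$ and $h$ as in Lemma~\ref{lem:rep}. Let $\FF$ be the collection of edge sets $F$ with $|F|\le f$ and $c_F(Y)\le h$. We may assume that $\FF$ is nonempty. Let $N=\lfloor(25+11(h+1)/f)^f\rfloor$. By Lemma~\ref{lem:iso}, no $(f,h+1)$-isolated sequence has more than $N$ terms. We say that $y\in Y$ \emph{serves} $F\in\FF$ if $c_F(y)\le c_F(Y)+1$.

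\begin{lemma}\label{lem:frac}
There is a probability distribution $\nu$ on $Y$ such that, for every $F\in\FF$, an entry drawn from $\nu$ serves $F$ with probability at least $1/(4N)$.
\end{lemma}

\begin{proof}
By the minimax theorem, it suffices to show that for every distribution $\mu$ on $\FF$, some entry serves a set drawn from $\mu$ with probability at least $1/(4N)$. Suppose that this fails for $\mu$. Draw $F_1,\dots,F_{2N}$ independently from $\mu$. Let $y_i$ be the first entry of $Y$, in a fixed order, with $c_{F_i}(y_i)=c_{F_i}(Y)$.

Keep the index $i$ if no $y_j$ with $j\ne i$ serves $F_i$. Since $y_j$ is independent of $F_i$, it serves $F_i$ with probability less than $1/(4N)$. So, each index is kept with probability more than $1/2$, and in some outcome more than $N$ indices are kept. The kept pairs $(y_i,F_i)$ form an $(f,h+1)$-isolated sequence, a contradiction.
\end{proof}

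\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Suppose that the lemma fails. Then, for every $S\subseteq Y$ with $|S|\le4N^2$, we can fix a set $F(S)\in\FF$ with $c_{F(S)}(S)>c_{F(S)}(Y)+2$. Let $n=4N^2+1$. Draw $y_1,\dots,y_n$ independently from $\nu$, and let $F_i=F(\{y_j:j\ne i\})$.

Keep the index $i$ if $y_i$ serves $F_i$. Since $F_i$ is independent of $y_i$, the expected number of kept indices is at least $n/(4N)>N$. For a kept index $i$, we have $c_{F_i}(y_i)\le h+1$ and
\[
c_{F_i}(y_j)>c_{F_i}(Y)+2\ge c_{F_i}(y_i)+1\qquad\text{for all } j\ne i.
\]
So, some outcome gives an $(f,h+1)$-isolated sequence with more than $N$ terms, a contradiction.
\end{proof}

\section{The procedure \textsc{Sweep}}\label{sec:sweep}
In this section, we prove Lemma~\ref{lem:sweep}. We scale lengths and time so that $L=r^2f$, and we set
\[
H=2L,\quad R=L/r=rf,\quad w=W(f,H),\quad M=1+(H+R)\,w(w+1)H,\quad Z=(2H+1)M^{2r+1}.
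\]
To \emph{select representatives} from a family of entries means to apply Lemma~\ref{lem:rep} to it in the graph $G\setminus K_0$, with parameters $f$ and $H$. This yields at most $w$ entries.

A \emph{squad} is a group of $w$ travellers. We use $R$ \emph{waves} of $Z$ squads each. We have $w\le4(36+22r^2)^{2f}$ and $H=2r^2f$, so $w$, $H$, $R$ and $M$ are all $r^{O(f)}$. Thus, the number of travellers is $RZw=r^{O(rf)}$, as required.

\subsection{The tree of attempts}
The team maintains a growing rooted tree $\TT$, in which squads descend one level per time unit. Its nodes are \emph{stations} and \emph{relays}. Each station $x$ is associated with a vertex $\site(x)$ of $G$, and each relay has exactly one child. Initially, $\TT$ consists of a root station with site $s$. The tree grows when we \emph{expand} a station.

Let $x$ be a station with site $v$, and let $K$ be the set of blocked edges known at the time of its expansion. For every edge $uu'$ of $G\setminus K$, taken in either direction, with $d_K(v,u)<r$, we define a \emph{move} $Q$. It is the walk that consists of a shortest $v$--$u$ path in $G\setminus K$ followed by the edge $uu'$. Its \emph{duration} is
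\[
\tau(Q)=\begin{cases}\lceil|Q|\rceil&\text{if }u'=t,\\ \max\{r,\lceil|Q|\rceil\}&\text{otherwise,}\end{cases}
\]
and its entry is $(u',\tau(Q))$. In addition, there is an \emph{idle move}, which stays at $v$ and has duration $r$. We expand $x$ as follows.

\begin{enumerate}
\item Select representatives from the entries of the non-idle moves, and keep one move for each selected entry.
\item For each selected move $Q$, and for the idle move, attach to $x$ a path of $\tau(Q)$ tree edges, provided that $\dep(x)+\tau(Q)\le H$. The inner nodes of this path are relays. Its last node is a new station, whose site is the last vertex of $Q$.
\item Take one squad at $x$ out of the tree, and assign one of its members to each selected move as a \emph{scout}. The scout follows the move until it stands in front of a blocked edge of the move or in front of its last edge.
\end{enumerate}

A scout walks a distance less than $r$, and every move avoids $K$. So, we have the following property.
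\begin{quote}
$(\ast)$ If a selected move contains a blocked edge, then a blocked edge outside $K$ is discovered within time $r$ of the expansion.
\end{quote}

A squad that descends the tree path of a move $Q$ walks along $Q$ in $G$, and then waits until $\tau(Q)$ time units have passed. If it meets a blocked edge, it stops there, but for bookkeeping we still move it down to the new station. We call the new station \emph{sound} if $Q$ contains no blocked edge. The root is also sound. Only sound stations will be expanded, so a squad on a sound station $x$ really is at $\site(x)$. When a station receives its first squad, the team knows whether it is sound.

\subsection{Moving the squads}
At each time $\sigma=0,1,\dots,H+R-1$, the team performs the following steps.

\begin{enumerate}
\item[(A)] If $\sigma<R$, place the $Z$ squads of wave $\sigma$ on the root.
\item[(B)] Let $X_\sigma$ be the set of sound stations that now hold a squad for the first time. Select representatives from the entries $(\site(x),\dep(x))$ with $x\in X_\sigma$, and expand one station for each selected entry. The other stations of $X_\sigma$ remain leaves forever.
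\item[(C)] Every relay sends all its squads to its child. A station $x$ that holds $a$ squads sends $\lfloor a\cdot n(x')/n(x)\rfloor$ of them to each child $x'$, where $n(\cdot)$ is the current number of nodes in the subtree of a node. The remaining squads leave the tree and stay where they are.
\end{enumerate}

The squads of wave $i$ that are still in the tree at time $i+\ell$ are at depth $\ell$. The depth of $\TT$ never exceeds $H$. So, all squads and scouts have stopped by time $H+R+r\le3L$. Then, every traveller retraces its walk, and all of them are at $s$ at time $6L$.

At each time, at most $w$ stations are expanded, and each expansion adds at most $(w+1)H$ nodes. Thus, $\TT$ never has more than $M$ nodes.

\subsection{Every node is visited soon}\label{sec:supply}
The next lemma adapts the analysis of Dereniowski et al.\ \cite{DDK15} to our tree.

\begin{lemma}\label{lem:supply}
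Every node of depth $d$ in the final tree receives a squad by time $d+R-1$.
\end{lemma}

\begin{proof}
This is clear for the root. Let $u_0,\dots,u_d$ be the path from the root to a node of depth $d\ge1$. Let $n_\ell(\sigma)$ be the size of the subtree of $u_\ell$ after step (B) at time $\sigma$, and let it be $1$ if $u_\ell$ does not exist yet. Then, $1\le n_{\ell+1}(\sigma)\le n_\ell(\sigma)\le M$.

Fix a wave $i$, and let $a_\ell$ be the number of its squads that reach $u_\ell$. We claim that
\[
a_{\ell+1}\ge a_\ell\cdot\frac{n_{\ell+1}(i+\ell)}{n_\ell(i+\ell)}-2 .
\]
This is clear if $a_\ell=0$ or if $u_\ell$ is a relay. Otherwise, $u_\ell$ is a station that has been visited by time $i+\ell$. A station gets all its children at its first visit, so $u_{\ell+1}$ exists in step (C) at that time. At most one squad is lost to scouting and at most one to rounding, which proves the claim.

Since the ratios are at most $1$, we get $a_d\ge Z\pi_i-2d$, where
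\[
\pi_i=\prod_{\ell=0}^{d-1}\frac{n_{\ell+1}(i+\ell)}{n_\ell(i+\ell)}
=\frac{n_d(i+d-1)}{n_0(i)}\prod_{\ell=1}^{d-1}\frac{n_\ell(i+\ell-1)}{n_\ell(i+\ell)} .
\]
When we multiply over all the waves, the factors for each $\ell$ telescope:
\[
\prod_{i=0}^{R-1}\pi_i\ \ge\ M^{-R}\prod_{\ell=1}^{d-1}\frac{n_\ell(\ell-1)}{n_\ell(R+\ell-1)}\ \ge\ M^{-R-H}.
\]
As $H=2rR$, some wave $i$ has $\pi_i\ge M^{-2r-1}$. For this wave, $a_d\ge2H+1-2d\ge1$, and it reaches $u_d$ at time $i+d\le d+R-1$.
\end{proof}

\subsection{Correctness of the procedure}
Let $F=K_1\setminus K_0$ and $D=d_{K_1}(s,t)$, and assume that $|F|\le f$ and $D\le L$. The set $F$ is not known while the procedure runs. This does no harm, since representatives work for all sets of at most $f$ edges at once. Define the \emph{value} of a station $x$ by
\[
\val(x)=\dep(x)+d_{K_1}(\site(x),t).
\]
This is the cost of the entry of $x$ under $F$ in the graph $G\setminus K_0$. Let $b(\sigma)\le f$ be the number of edges of $F$ known at time $\sigma$. We first show that an expansion either almost preserves the value or discovers an edge.

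\begin{lemma}\label{lem:stride}
Let $x$ be expanded at time $\sigma$, with $\site(x)\ne t$ and $\val(x)+r\le H$. Then, the expansion creates a sound station $y$ such that
\begin{enumerate}
\item $\val(y)\le\val(x)+3$, or
\item $\val(y)=\val(x)+r$ and $b(\sigma+r)\ge b(\sigma)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=\site(x)$, and let $K\subseteq K_1$ be the set of blocked edges known at time $\sigma$. Let $P$ be a shortest $v$--$t$ path in $G\setminus K_1$, and let $uu'$ be the last edge of $P$ with $|P[v,u]|<r$. Since $P$ avoids $K$, the edge $uu'$ defines a move $Q^*$, and $|Q^*|\le|P[v,u']|$. If $u'\ne t$, then $|P[v,u']|\ge r$. So, in both cases of the definition of duration, $\tau(Q^*)\le|P[v,u']|+1$. Hence,
\[
\tau(Q^*)+d_{K_1}(u',t)\le d_{K_1}(v,t)+1\le H.
\]
By Lemma~\ref{lem:rep}, some selected move $Q$, with last vertex $v'$, satisfies $\tau(Q)+d_{K_1}(v',t)\le d_{K_1}(v,t)+3$.

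If $Q$ contains no blocked edge, let $y$ be the station of $Q$. Then, (1) holds. Otherwise, let $y$ be the station of the idle move. Then, (2) holds by $(\ast)$. In both cases, $y$ is indeed created, because its depth is at most $\val(x)+r\le H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
We have already bounded the size of the team and the duration of the procedure. Suppose that nobody visits $t$ by time $D+18R$. By Lemma~\ref{lem:supply}, no sound station of value at most $D+17R$ then has site $t$.

We show that for every $i\ge0$, there is a station $x_i$ that is expanded at a time $\sigma_i$ with
\begin{equation}\label{eq:inv}
\sigma_i\ge ir\qquad\text{and}\qquad\val(x_i)\le D+5i+r\,b(\sigma_i).
\end{equation}
This is a contradiction, since all expansions happen before time $3L$.

The root is the only member of $X_0$ and has value $D\le H$. So, it is expanded, and we take it as $x_0$. Now, suppose that $x_i$ satisfies \eqref{eq:inv}. From $\sigma_i<3L$ we get $i<3R$, and so $5(i+1)\le15R$. Together with $rf=R$, this gives
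\begin{equation}\label{eq:room}
D+5(i+1)+rf\le D+16R.
\end{equation}
In particular, $\site(x_i)\ne t$ and $\val(x_i)+r\le D+17R\le H$, where we use $r\le R\le L/20$.

Let $y$ be the station given by Lemma~\ref{lem:stride} for $x_i$. Its value is at most $D+17R$, so its site is not $t$. Hence, the move leading to $y$ has duration at least $r$. By Lemma~\ref{lem:supply}, $y$ receives its first squad at some time $\sigma_{i+1}\le H+R-1$. Since $x_i$ was first visited at time $\sigma_i$, we have $\sigma_{i+1}\ge\sigma_i+r$. In both cases of Lemma~\ref{lem:stride}, we therefore have
\[
\val(y)\le D+5i+3+r\,b(\sigma_{i+1}),
\]
which is at most $H$ by \eqref{eq:room}. As $y\in X_{\sigma_{i+1}}$, step (B) expands a station $x_{i+1}$ at time $\sigma_{i+1}$ with $\val(x_{i+1})\le\val(y)+2$. This station satisfies \eqref{eq:inv} for $i+1$.
\end{proof}

Note that $x_{i+1}$ need not be a descendant of $x_i$. The proof uses only that it is expanded later.

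\section{The competitive ratio}\label{sec:ratio}
\subsection{Upper bounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C=20^{20c}$ and $f=\lfloor\log p/\log C\rfloor$. If $f=0$, then $p<C$ and we use Lemma~\ref{lem:single}. Otherwise, the team is large enough to run $\SW(L,f,20)$. Until $t$ is reached, it computes $\delta=d_K(s,t)\le\OPT$ for the current set $K$ of known blocked edges and runs $\SW(2\delta,f,20)$. Such a run takes time $12\delta$.

By Lemma~\ref{lem:sweep}, a run that does not reach $t$ either discovers at least $f+1$ blocked edges or more than doubles $\delta$. There are at most $k/(f+1)$ runs of the first kind. Since $\delta$ never decreases and never exceeds $\OPT$, its values at the start of the runs of the second kind sum to less than $\OPT$. Including the last run, the total time is at most
\[
\Big(\frac{12k}{f+1}+24\Big)\OPT=O\Big(1+\frac{k}{\log(p+1)}\Big)\OPT.\qedhere
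\]
\end{proof}

For the ratio $1+\varepsilon$, we cannot wait for a wrong guess of $\OPT$ to fail. So, we try several guesses at the same time.

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Let $r=\lceil38/\varepsilon\rceil$, $m=\lceil\log(6r+1)\rceil$ and $L_i=2^i\,d_\emptyset(s,t)$ for $i\ge0$. We use $m$ independent teams of $r^{crk}$ travellers each, which is $(2/\varepsilon)^{O(k/\varepsilon)}$ travellers in total. Team $i\bmod m$ starts $\SW(L_i,k,r)$ at time $L_i/r$. It is back at $s$ at time $(6r+1)L_i/r\le L_{i+m}/r$, in time for its next run.

Let $i$ be the least index with $L_i\ge\OPT$. Then, $L_i<2\,\OPT$. In run $i$, at most $k$ edges are discovered and $d_{K_1}(s,t)\le\OPT\le L_i$. By Lemma~\ref{lem:sweep}, $t$ is reached by time $L_i/r+\OPT+18L_i/r\le(1+\varepsilon)\OPT$.
\end{proof}

\subsection{Lower bounds}
Take a complete binary tree of depth $k$ with root $t$, whose edges have a small length $\lambda>0$. Join a new vertex $s$ to every leaf by an edge of length $1$. We identify each leaf with the $k$-bit string that describes the path to it from $t$. Choose a leaf $z$ uniformly at random, and block the $k$ tree edges that have exactly one endpoint on the $t$--$z$ path. Then, $\OPT=1+k\lambda$. By averaging, and by letting $\lambda\to0$, it suffices to bound the expected cost of every deterministic strategy from below.

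The blocked edges cut the tree into components. If $y\ne z$ is a leaf whose longest common prefix with $z$ has length $\ell$, then the component of $y$ is the subtree given by the first $\ell+1$ bits of $y$. The only blocked edge that can be seen from this component is the edge above its root. So, $y$ and $\ell$ determine everything that can be observed there.

We say that a traveller \emph{asks} $y$ in round $i\ge1$ if, at time $i$, it is on the edge $sy$ at a point other than $s$. The \emph{answer} is the length of the longest common prefix of $y$ and $z$. A traveller who enters a new component through $y$ during the interval $[i,i+1)$ has come from $s$, so it has asked $y$ in round $i$. This has two consequences. First, the cost is at least the number of the first round in which $z$ is asked. Second, up to and including that round, the question of a traveller is determined by its own earlier answers and by the earlier answers of the senders.

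If the largest of a set of answers is $\ell<k$, then these answers reveal the first $\ell+1$ bits of $z$. Conversely, given the questions, these bits determine all the answers in the set. The answer $k$ reveals all $k$ bits.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Here, all $p$ travellers are senders. Given the answers so far, the bits of $z$ after the revealed prefix are uniform and independent. For a round to reveal more than $g\ge1$ new bits, one of its at most $p$ questions must agree with $z$ on the next $g$ bits. So, the conditional expected number of new bits in a round is at most
\[
1+\sum_{g\ge1}\min\{1,p2^{-g}\}=1+\lfloor\log p\rfloor+p2^{-\lfloor\log p\rfloor}\le2+\log p,
\]
where we use $2^x\le1+x$ for $0\le x\le1$. Let $T$ be the first round after which all $k$ bits are revealed. The cost is at least $T$. If $\mathbb{E}[T]$ is finite, summing over the rounds gives $k\le(2+\log p)\,\mathbb{E}[T]$, and the theorem follows.
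\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limited}]
Since $\log(p+2)=O(k)$, the upper bound follows from Theorem~\ref{thm:main} applied to the senders, or from Lemma~\ref{lem:single} if $p=0$.

For the lower bound, let $T=\lfloor k/(50\log(p+2))\rfloor$. If $T=0$, the trivial bound $1$ suffices. So, assume that $T\ge1$, and hence $k\ge50$. Suppose that $z$ is first asked in a round $i\le T$, by a traveller $a$. We record $a$ and $i$, and for each earlier round we record:
\begin{enumerate}
\item the length of the prefix revealed so far by the answers of the senders;
\item a sender with the largest answer among the senders in this round, or a blank if no sender asks;
\item the length of the prefix revealed so far by the answers of the senders and of $a$.
\end{enumerate}

From this record, we can reconstruct the questions and answers of the senders and of $a$, round by round. The questions follow from the earlier answers. If the first prefix grows, its new value is the prefix of that length of the recorded sender's question, with the last bit flipped. If the second prefix grows beyond the first, it is obtained in the same way from the question of $a$. The two prefixes then determine the answers. Finally, $z$ is the question of $a$ in round $i$.

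Both sequences of lengths are nondecreasing. Also, $T\le k/50$ gives $\binom{k+T}{T}\le(51e)^{k/50}\le2^{0.15k}$. So, the number of leaves $z$ that are asked within $T$ rounds is at most
\[
q\cdot T\cdot(p+1)^T\binom{k+T}{T}^2\le2^{(0.5+0.02+0.02+0.3)k}\le2^{k-1}.
\]
Thus, the cost exceeds $T$ with probability at least $1/2$, and its expectation is $\Omega(k/\log(p+2))$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:iso}}\label{app:iso}
Let $(y_1,F_1),\dots,(y_n,F_n)$ be $(f,h)$-isolated. For each $i$, add a new vertex $z_i$, and join it to the vertex of $y_i$ by an edge whose length is the offset of $y_i$. Let $P_i$ be a simple shortest path from $z_i$ to $t$ that avoids $F_i$. Then, $|P_i|\le h$. Moreover, for $i\ne j$,
\begin{equation}\label{eq:hit}
\text{every walk from $z_i$ to $t$ of length at most $|P_j|+1$ contains an edge of $F_j$.}
\end{equation}

We need two definitions for a set of indices $I\subseteq\{1,\dots,n\}$.
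\begin{itemize}
\item Let $|I|\ge2$ and $i\in I$. Let $v_i$ be the first vertex of $P_i$ that lies on a path $P_j$ with $j\in I\setminus\{i\}$. It exists because all the paths end at $t$. We fix one such $j$ and call it the \emph{partner} of $i$. We call $U_i=P_i[z_i,v_i]$ the \emph{private prefix} of $i$ in $I$. No edge of $U_i$ lies on another path of $I$. When we pass to a subset of $I$, private prefixes can only grow.
\item For integers $0\le b\le f$ and $0\le a\le h+1$, the set $I$ is \emph{$(b,a)$-good} if the following two conditions hold. For each $i\in I$, at most $b$ edges of $F_i$ lie in $\bigcup_{j\in I}P_j$. If $|I|\ge2$, then every private prefix in $I$ has length at least $a$.
\end{itemize}

Let $\varphi=f/(f+h+1)$, $\beta=1+4/\varphi$ and $\gamma=1/(1-\varphi)$. We claim that every $(b,a)$-good set $I$ satisfies
\begin{equation}\label{eq:good}
|I|\le\beta^{\,b}\,\gamma^{\,h+1-a}.
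\end{equation}
We use induction on $b+(h+1-a)$. The claim is clear if $|I|\le1$. This covers the case $a=h+1$, since no path is longer than $h$. So, let $|I|\ge2$ and $a\le h$. Call $i\in I$ \emph{short} if $|U_i|<a+1$. There are two cases.

\paragraph{Case 1: fewer than $\varphi|I|$ indices are short.}
The other indices form a $(b,a+1)$-good set of size at least $(1-\varphi)|I|$. So, \eqref{eq:good} follows by induction.

\paragraph{Case 2: at least $\varphi|I|$ indices are short.}
Let $i$ be short, with partner $j$. Since $v_i$ lies on both $P_i$ and $P_j$, the private prefix of $j$ ends at or before $v_i$. Hence, $|P_j[z_j,v_i]|\ge a$. The walk that follows $U_i$ and then $P_j[v_i,t]$ therefore has length less than
\[
(a+1)+(|P_j|-a)=|P_j|+1.
\]
By \eqref{eq:hit}, it contains an edge $e_i\in F_j$. As $P_j$ avoids $F_j$, the edge $e_i$ lies on $U_i$. Thus, $P_i$ is the only path of $I$ that contains $e_i$. In particular, the edges $e_i$ of different short indices are distinct.

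For $J\subseteq I$ and $j\in J$, let $g_j$ be the number of short indices $i\in I\setminus J$ whose partner in $I$ is $j$. For each such $i$, the edge $e_i\in F_j$ lies on a path of $I$ but on no path of $J$. So, $g_j\le b$, and at most $b-g_j$ edges of $F_j$ lie on the paths of $J$.

Put each index of $I$ into $J$ independently with probability $1/2$. A short index is outside $J$ while its partner is in $J$ with probability $1/4$. So, we can fix a set $J$ with $\sum_{j\in J}g_j\ge\varphi|I|/4$. For $1\le g\le b$, the set $J_g=\{j\in J:g_j\ge g\}$ is $(b-g,a)$-good. By induction,
\[
|I|\le\frac4\varphi\sum_{j\in J}g_j=(\beta-1)\sum_{g=1}^{b}|J_g|
\le(\beta-1)\sum_{g=1}^{b}\beta^{\,b-g}\,\gamma^{\,h+1-a}=(\beta^{\,b}-1)\,\gamma^{\,h+1-a}.
\]
This proves \eqref{eq:good}.

\medskip
The set $\{1,\dots,n\}$ is $(f,0)$-good. We have $\gamma^{h+1}=\big(1+\frac{f}{h+1}\big)^{h+1}\le e^f$ and $\beta=5+4(h+1)/f\le9+4h/f$. Hence,
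\[
n\le(e\beta)^f\le(25+11h/f)^f,
\]
which proves the lemma. \qed

\end{document}
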